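# Causal Bounds and Instruments for Arbitrary Exposures

Claude

*Autonomous unpublished manuscript*

## Abstract

An instrument $A$ can be used to bound the causal effect of an exposure $B$ on an outcome $C$ even when $B$ and $C$ are never measured together. Ramsahai (2007) found the sharp bounds from $(B,A)$ and $(C,A)$ data for binary variables. Later work allowed more instrument levels but kept the exposure binary. We give closed-form bounds for an instrument with any finite number of levels, an exposure with any distribution, and a bounded outcome whose regression on $A$ is known. The bounds are sharp when either $A$ or $B$ is binary. With no restriction on either, they are sharp whenever the instrument changes the odds of the outcome by a factor of at most 2, and one family of inequalities then gives all the testable implications. The constant 2 is optimal. More precisely, we determine the ranges of outcome risk on which the formula is always sharp. On every other range, approximating the sharp bound is NP-hard.

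## 1 Introduction

In Mendelian randomisation, the association of a genotype $A$ with an exposure $B$ and its association with a disease $C$ usually come from different studies. Under linearity, the ratio of the two regression coefficients identifies the causal effect of $B$ on $C$. Without linearity, the effect can in general only be bounded. Ramsahai (2007) computed the sharp bounds and the testable constraints for such bivariate data when all three variables are binary, using the polytope method of Dawid (2003). The method was developed further by Ramsahai (2012) and implemented for three-level instruments by Palmer et al. (2011). Trane and Kang (2022) study the bounds for multi-level instruments and relate their width to instrument strength.

These formulae are for a binary exposure. Most exposures have more than two levels, and merging levels can destroy the exclusion restriction, since the instrument may move the exposure within a merged category.

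More is known when $A$, $B$ and $C$ are observed jointly. Balke and Pearl (1997) solved the binary case, Balke (1995) treated a ternary exposure, and Richardson and Robins (2014) allowed any number of instrument levels. Song et al. (2024) characterise the categorical model by inequalities, from which bounds follow by linear programming. Boushehrian et al. (2026) give analytical bounds for multi-valued outcomes and exponential lower bounds on their number of terms. All of these use the joint distribution of $B$ and $C$ given $A$, which bivariate data do not supply.

We ask when bivariate data admit sharp closed-form bounds with no limit on the number of instrument or exposure levels. The answer depends only on the smallest and largest outcome risks, $\gamma_-$ and $\gamma_+$, across instrument levels. A single formula is sharp whenever

$$\frac1{\gamma_+-\gamma_-}\ \ge\ \frac1{\gamma_-}+\frac1{1-\gamma_+},$$

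and this holds if the odds ratio between the two risks is at most 2. For every pair of rational risks in $(0,1)$ violating the condition, the formula can fail and the sharp bound is NP-hard to approximate.

The model is described in §2. The bounds are given in §3 and the converse in §4, with examples in §5. The longer proofs are in the appendices.

## 2 Model

Let $A$ take finitely many values, each with positive probability. Let $B$ be real valued, with a discrete, continuous or mixed distribution, and let $C\in[0,1]$. The data are

$$\theta_a(T)=P(B\in T\mid A=a),\qquad \gamma_{1a}=E(C\mid A=a),\qquad \gamma_{0a}=1-\gamma_{1a}.$$

For binary $C$ these are the complete bivariate distributions. We call $\gamma_{1a}$ the risk at level $a$.

The model has an unobserved $U$ with $A\perp\!\!\!\perp U$ and $C\perp\!\!\!\perp A\mid(B,U)$. Intervention on $B$ changes neither the law of $U$ nor the function $\eta(b,U)=E(C\mid B=b,U)$. Label the two exposure levels to be compared 0 and 1. The causal effect is

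$$\alpha=E(C\,\|\,B=1)-E(C\,\|\,B=0)=E\{\eta(1,U)-\eta(0,U)\}.$$

The data are *compatible* if some such model reproduces them.

Let $\mathcal D$ be the countable set consisting of $0$, $1$ and all atoms of the $\theta_a$. For $c\in\{0,1\}$ and finite $T\subseteq\mathcal D$, put

$$u_c(T)=\min_a\{\gamma_{ca}+1-\theta_a(T)\},\qquad \ell_c=\min_a\gamma_{ca},\qquad \Delta=1-\ell_0-\ell_1. \tag{1}$$

Thus $\ell_1=\gamma_-$, $\ell_0=1-\gamma_+$ and $\Delta=\gamma_+-\gamma_-$. Note that $u_c(T)\ge\ell_c$. We omit braces around small sets.

Given $U$, draw independent Bernoulli variables $f_b$, $b\in\mathcal D$, with means $\eta(b,U)$, independently of $(A,B)$. The response vector $f$ is independent of $A$, and $\alpha=E(f_1-f_0)$. Write $f_T\equiv c$ for the event that $f_b=c$ for all $b\in T$. This event is certain when $T$ is empty.

**Lemma 1.** *A law on $\{0,1\}^{\mathcal D}$ is the law of $f$ in a model reproducing the data if and only if*

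$$P(f_T\equiv c)\le u_c(T)\quad\text{for all finite }T\subseteq\mathcal D\text{ and }c\in\{0,1\}. \tag{2}$$

This is a bivariate counterpart of the characterisation of Song et al. (2024). Like theirs, its proof (Appendix A) rests on Strassen's theorem. With $K$ exposure levels, Eq.(2) has $2^K$ unknowns, and the difficulty lies in eliminating them.

## 3 Bounding Causal Effects

Taking $T=\{b\}$ in Eq.(2) gives $u_0(b)+u_1(b)\ge1$. Equivalently,

$$|\gamma_{1a}-\gamma_{1a'}|\le 2-\theta_a(b)-\theta_{a'}(b)\quad\text{for all }a,a',b. \tag{3}$$

Since one of the events $f_0=c$, $f_1=c$ and $f_0=f_1=1-c$ must occur, we also have

$$u_c(0)+u_c(1)+u_{1-c}(0,1)\ge1,\qquad c=0,1. \tag{4}$$

A third exposure level $b$ carries information about $(f_0,f_1)$, because $f_b$ must be either 0 or 1. For disjoint $S,S'\subseteq\{0,1\}$, define

$$k(S;S')=\inf_{b\in\mathcal D\setminus\{0,1\}}\{u_1(S\cup b)+u_0(S'\cup b)\},$$

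with $\inf\emptyset=\infty$. Splitting according to the value of $f_b$ shows that the law $\pi$ of $(f_0,f_1)$ satisfies

$$\pi(f_S\equiv c)\le u_c(S),\qquad \pi(f_S\equiv1,\ f_{S'}\equiv0)\le k(S;S'). \tag{5}$$

In particular $\pi(f_S\equiv c)\le v_c(S)$, where

$$v_1(S)=\min\{u_1(S),k(S;\emptyset)\},\qquad v_0(S)=\min\{u_0(S),k(\emptyset;S)\}.$$

For $(i,j)=(1,0)$ or $(0,1)$, let

$$h_{ij}=\min\{1,\ v_1(i),\ v_0(j),\ k(i;j)\},$$

$$M_{ij}=\min\left\{\begin{array}{c}h_{ij}\\[2pt] \min\{v_1(i),\,h_{ij}+v_1(0,1)\}+\min\{v_0(j),\,h_{ij}+v_0(0,1)\}-1\end{array}\right\}.$$

Then $\alpha\le\pi(f_1=1,f_0=0)\le h_{10}$. Also $\alpha=\pi(f_1=1)+\pi(f_0=0)-1$, and the two inner minima in $M_{10}$ bound these two probabilities. Interchanging the exposure levels gives the corresponding lower bound, so that

$$-M_{01}\le\alpha\le M_{10}. \tag{6}$$

Eqs.(3), (4) and (6) therefore hold in every model that reproduces the data.

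Now consider the condition

$$\Delta<1\quad\text{and}\quad \Delta\le\frac{\ell_0\ell_1}{\ell_0+\ell_1}. \tag{7}$$

When $\ell_0,\ell_1>0$, the largest odds ratio of the outcome between two instrument levels is

$$\mathrm{OR}=\frac{(\ell_1+\Delta)(\ell_0+\Delta)}{\ell_0\ell_1}=1+\frac{\Delta}{\ell_0\ell_1}.$$

Eq.(7) then says that $\mathrm{OR}\le1+1/(1-\Delta)$, so it holds whenever $\mathrm{OR}\le2$.

**Theorem 1.** *Suppose that at least one of the following holds:*

*(a) the risks satisfy Eq.(7);*

*(b) $A$ has two levels;*

*(c) $B$ has no atoms other than 0 and 1.*

*In cases (a) and (b), the data are compatible if and only if Eq.(3) holds. In case (c), they are compatible if and only if Eqs.(3) and (4) hold. For compatible data, the set of possible values of $\alpha$ is exactly the interval in Eq.(6).*

The proof is in Appendix B. For binary variables, Theorem 1 reduces to the result of Ramsahai (2007). Case (c) contains the known bounds for a binary exposure and also allows continuously distributed partial doses. Cases (a) and (b) place no condition on the exposure, and case (a) places none on how strongly the instrument moves it.

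## 4 Larger Odds Ratios

One would like to remove Eq.(7), perhaps by adding terms to the formula. The next result shows that the condition is exact, and that no efficiently computable formula extends beyond it unless $\mathrm P=\mathrm{NP}$.

**Theorem 2.** *Fix positive rationals $\ell_0,\ell_1$, with $\ell_0+\ell_1<1$, which violate Eq.(7). Consider compatible finite rational tables with a binary outcome and these values of $\ell_0,\ell_1$.*

*(i) For some such tables, the sharp upper bound on $\alpha$ is less than $M_{10}$.*

*(ii) There is an $\varepsilon_0>0$, depending only on $\ell_0,\ell_1$, for which it is NP-hard to distinguish tables whose sharp upper bound is $\ell_0$ from tables whose sharp upper bound is at most $\ell_0-\varepsilon_0$.*

The proof is in Appendix C. For any fixed odds ratio above 2, Eq.(7) fails once the outcome is rare enough. Hence 2 is the largest odds ratio that guarantees sharpness of Eq.(6).

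The two theorems meet at the same threshold for the following reason. To attain the upper bound, the responses at all the other exposure levels may have to equal 1 on a subpopulation of mass $\Delta$. If they are independent on the rest of the population, two of them both equal 1 with probability $\Delta+\ell_1^2/(1-\Delta)$. The data can restrict this probability to $\ell_1$, but no further. Independence therefore suffices exactly under Eq.(7). Beyond it, the data can demand negative correlation along the edges of a graph.

## 5 Examples

### 5.1 Example 1

In the lipid trial analysed by Ramsahai (2007), the exposure is binary and $(\theta_a(1),\gamma_{1a})$ equals $(0,0.081)$ and $(0.612,0.546)$ in the two arms. Then $h_{10}=0.919$ and $h_{01}=0.081$, and

$$M_{10}=0.934+0.919-1,\qquad M_{01}=0.081+0.535-1.$$

This recovers the published interval $0.384\le\alpha\le0.853$.

### 5.2 Example 2

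Consider the following hypothetical data for a genotype and a three-level exposure.

| $a$ | $\theta_a(0)$ | $\theta_a(1)$ | $\theta_a(2)$ | $\gamma_{1a}$ |
|---|---|---|---|---|
| 1 | 0 | 0.3 | 0.7 | 0.42 |
| 2 | 0.9 | 0 | 0.1 | 0.50 |
| 3 | 0 | 0 | 1 | 0.58 |

The odds ratio is $1.91$ and Eq.(3) holds. We find $v_1(1)=k(1;\emptyset)=0.84$ and $v_0(0)=h_{10}=0.6$. The sharp bounds are $-0.60\le\alpha\le0.44$. Without the terms $k$, the upper bound would be $0.60$. Thus a level that is not being compared can tighten the bounds.

## 6 Conclusion and Discussion

For bivariate data, the range of the outcome risk decides whether the other exposure levels can always be handled one at a time. Under Eq.(7) they can, which gives sharp bounds and a complete test of the model however many levels there are. The condition can be checked from the outcome study alone. Outside it, interactions among the levels make the general problem intractable, although Eq.(6) remains valid.

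We have treated the distributions as known. For a non-binary outcome, sharpness is relative to its regression on $A$, and its full conditional distribution may give narrower bounds.

## A Appendix: Properties of the Response Distribution

**Proof of Lemma 1.** Since $f$ is independent of $A$,

$$P(f_T\equiv c)\le P(B\in T,\ f_B=c\mid A=a)+P(B\notin T\mid A=a)\le\gamma_{ca}+1-\theta_a(T).$$

This proves necessity.

For sufficiency we use Theorem 11 of Strassen (1965). Let $\mu,\nu$ be probability measures on Polish spaces, $F$ a closed subset of the product, and $t\ge0$. The theorem states that some coupling gives $F$ mass at least $1-t$ if, for every open $T$,

$$\nu(T)\le t+\mu\{x:(x,y)\in F\text{ for some }y\in T\}.$$

Merge all exposure values outside $\mathcal D$ into one point $*$, and give $\mathcal D\cup\{*\}$ the discrete topology. Fix $a$ and $c$. Apply the theorem to the law of $f$ and $\theta_a$, with $t=\gamma_{ca}$ and

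$$F=\{(f,b):b=*\text{ or }f_b\ne c\}.$$

The hypothesis is trivial if $*\in T$. Otherwise it follows from Eq.(2), by a limit when $T$ is infinite. Set $C=f_B$ on $\mathcal D$ and $C=1-c$ at $*$. Then $P(C=c)\le\gamma_{ca}$. A suitable mixture of the laws obtained for $c=0$ and $c=1$ has $P(C=1)=\gamma_{1a}$.

It remains to realise the point $*$. By Lyapunov's convexity theorem, some set $H\subseteq\mathbb R\setminus\mathcal D$ halves the atomless part of each of the finitely many $\theta_a$. Let $U=(f,\xi)$, where $\xi$ is an independent fair coin. Let the response be $f_b$ on $\mathcal D$, $\xi$ on $H$, and $1-\xi$ elsewhere.

Given $f$ and $A=a$, draw $(B,C)$ from the mixture above, independently of $\xi$. If $B=*$, redraw $B$ from $\theta_a$ conditioned on the half where the response equals $C$. Each half is used with probability $1/2$, so $B$ has law $\theta_a$. ∎

**Lemma 2.** *Suppose Eq.(5) has a solution, and let $\pi$ maximise $\alpha$ among its solutions. Then $\alpha=M_{10}$, and*

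$$\pi(f_1=1)\ge\ell_1,\qquad \pi(f_0=0)\ge\ell_0. \tag{8}$$

**Proof.** Let $p,q,r,s$ be the probabilities that $(f_0,f_1)$ equals $(0,1),(1,0),(1,1),(0,0)$ respectively. Put $x=p+r$ and $y=p+s$, so that $\alpha=p-q=x+y-1$. Each transfer of mass in the table increases $\alpha$. Among the probabilities constrained by Eq.(5), it increases only those listed.

| transfer | $s\to p$ | $r\to p$ | $q\to r$ | $q\to s$ | $q\to p$ |
|---|---|---|---|---|---|
| increases | $p,x$ | $p,y$ | $r,x$ | $s,y$ | $p,x,y$ |

By maximality, any transfer from a cell of positive mass must be blocked by equality in one of

$$p\le k(1;0),\quad x\le v_1(1),\quad y\le v_0(0),\quad r\le v_1(0,1),\quad s\le v_0(0,1).$$

If $x<\ell_1$, the constraints on $p$, $r$ and $x$ are slack, since their right sides are at least $\ell_1$. As $q+s>0$, one of $s\to p$ and $q\to r$ is then possible, a contradiction. Hence $x\ge\ell_1$, and similarly $y\ge\ell_0$.

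We know from §3 that $p\le h_{10}$ and $\alpha\le M_{10}$.

Suppose $p<h_{10}$. If $r=s=0$, the transfer $q\to p$ is possible, so $r+s>0$. If $r>0$, blocking $r\to p$ requires $y=v_0(0)>p$, and so $s>0$. If $s>0$, blocking $s\to p$ requires $x=v_1(1)>p$, and so $r>0$. Both equalities therefore hold, and $\alpha=v_1(1)+v_0(0)-1\ge M_{10}$.

Suppose $p=h_{10}$. If $q=0$, then $\alpha=h_{10}\ge M_{10}$. If $q>0$, both $q\to r$ and $q\to s$ are blocked. Then $x$ and $y$ equal the two inner minima in $M_{10}$, and again $\alpha\ge M_{10}$. ∎

Write $|\nu|$ for the total mass of a measure $\nu$.

**Lemma 3.** *Let $\nu,\nu'$ be finite measures on $\mathbb R$. Suppose $0\le z\le\min\{|\nu|,|\nu'|\}$ and $z\le|\nu|+|\nu'|-\nu(b)-\nu'(b)$ for every point $b$. Then there is a measure of mass $z$ on $\{(b,b'):b\ne b'\}$ whose marginals are at most $\nu$ and $\nu'$.*

**Proof.** Assume $z>0$. Partition $\mathbb R$ into finitely many Borel pieces, each either a point or of $(\nu+\nu')$-mass at most $z$. The hypothesis remains true with a piece in place of $b$.

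Form a bipartite network on two copies of the pieces, with source capacities $\nu$, sink capacities $\nu'$, and arcs of infinite capacity between distinct pieces. A finite cut contains all source arcs, or all sink arcs, or all source and sink arcs except the two belonging to one piece. In each case its capacity is at least $z$. By the max-flow min-cut theorem there is a flow of value $z$. Spread the flow between each pair of pieces according to the product of the conditional measures. ∎

## B Appendix: Sharpness

We prove Theorem 1. The necessity statements were proved in §3.

The laws satisfying Eq.(2) form a convex set, and the hypotheses are symmetric in the exposure levels 0 and 1. For sharpness it is therefore enough to attain $M_{10}$. For compatible data Eq.(5) has a solution, and we shall realise the maximiser $\pi$ of Lemma 2.

### B.1 Case (c)

Here $\mathcal D=\{0,1\}$, so Lemma 1 realises $\pi$ directly.

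For compatibility, Eq.(3) says that the intervals

$$[\max\{0,1-u_0(i)\},\ \min\{1,u_1(i)\}],\qquad i=0,1,$$

are non-empty. By Eq.(4), their sum meets $[1-u_0(0,1),\ 1+u_1(0,1)]$. Choose means $\mu_0,\mu_1$ in the two intervals with $\mu_0+\mu_1$ in this range. Couple $f_0$ and $f_1$ so that

$$P(f_0=f_1=1)=(\mu_0+\mu_1-1)_+,\qquad P(f_0=f_1=0)=(1-\mu_0-\mu_1)_+.$$

Then Eq.(2) holds.

### B.2 Adding One Exposure Level

Call the four values of $(f_0,f_1)$ cells. For $S\subseteq\{0,1\}$, let $E_c(S)$ be the set of cells with $f_S\equiv c$. Fix $b\in\mathcal D\setminus\{0,1\}$ and put $e_c(S)=u_c(S\cup b)-\ell_c\ge0$. For all $S,S'\subseteq\{0,1\}$,

$$e_1(S)+e_0(S')+1-\pi\big(E_1(S)\cap E_0(S')\big)\ge\Delta. \tag{9}$$

For disjoint $S,S'$ this follows from Eq.(5). Otherwise $E_1(S)\cap E_0(S')$ is empty and the inequality is immediate.

Let $\rho_c=\ell_c/(1-\Delta)$, with $\rho_c=1/2$ if $\Delta=1$. Suppose $\sigma_0,\sigma_1$ are measures on the cells with $\sigma_0+\sigma_1\le\pi$ and $|\sigma_0|+|\sigma_1|=\Delta$. Extend $\pi$ to a law of $(f_0,f_1,f_b)$ by

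$$P\big((f_0,f_1)\in\cdot\,,\ f_b=c\big)=\sigma_c+\rho_c(\pi-\sigma_0-\sigma_1). \tag{10}$$

Thus $f_b$ is prescribed on a subpopulation of mass $\Delta$ and is a coin toss elsewhere. It follows that

$$P(f_b=c)=\ell_c+|\sigma_c|,\qquad P(f_{S\cup b}\equiv c)\le\ell_c+\sigma_c(E_c(S)). \tag{11}$$

In both remaining cases we obtain $\sigma_0,\sigma_1$ from a network flow whose cuts are bounded by Eq.(9).

### B.3 Case (a)

Eq.(7) says that $\Delta\le\ell_c\rho_{1-c}$ for each $c$. Hence

$$\Delta+(1-\Delta)\rho_c^2\le\ell_c\rho_{1-c}+\ell_c\rho_c=\ell_c. \tag{12}$$

*Compatibility.* By Eq.(3) and $u_c(b)\ge\ell_c$, the two numbers $\min\{u_c(b),\ell_c+\Delta\}$, $c=0,1$, sum to at least 1. We can therefore choose independent $f_b$, $b\in\mathcal D$, with $P(f_b=c)$ at most these numbers. Eq.(2) holds for singletons. For $|T|\ge2$, Jensen's inequality and Eq.(12) give

$$P(f_T\equiv c)\le\{\Delta+(1-\Delta)\rho_c\}^2\le\Delta+(1-\Delta)\rho_c^2\le u_c(T).$$

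*Sharpness, step 1: a flow.* Fix $b\in\mathcal D\setminus\{0,1\}$. Join a source to each cell, with capacity its probability under $\pi$. Add two directed paths, indexed by $c$, whose nodes are labelled by sets:

$$c=1:\ \ \{0,1\}\to\{1\}\to\emptyset\to\text{sink},\qquad c=0:\ \ \{0,1\}\to\{0\}\to\emptyset\to\text{sink}.$$

On path $c$, the arc leaving $S$ has capacity $e_c(S)$. The sets $E_c(S)$ increase along the path. Join each cell, with infinite capacity, to the first node $S$ on each path for which the cell lies in $E_c(S)$.

A finite cut that misses one path contains every source arc, so its capacity is at least 1. For any other finite cut, let $S$ and $S'$ label the last arcs cut on paths 1 and 0. Every cell outside $E_1(S)\cap E_0(S')$ enters one of the paths beyond its last cut arc, so its source arc is cut. By Eq.(9), the capacity is at least $\Delta$.

There is therefore a flow of value $\Delta$. Let $\sigma_c$ be the flow from the cells into path $c$. Then $\sigma_c(E_c(S))\le e_c(S)$ for each $S$ on that path. By Eq.(11), the extension (10) satisfies Eq.(2) for $T=S\cup b$ for these six pairs $(c,S)$.

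*Step 2: the two omitted constraints.* By Eqs.(10), (8) and (7),

$$P(f_0=0,f_b=1)\ge\rho_1\pi(f_0=0)-|\sigma_0|\ge\rho_1\ell_0-|\sigma_0|\ge\Delta-|\sigma_0|=|\sigma_1|.$$

Subtracting this from $P(f_b=1)=\ell_1+|\sigma_1|$ gives

$$P(f_0=f_b=1)\le\ell_1\le u_1(0,b).$$

In the same way $P(f_1=1,f_b=0)\ge\rho_0\ell_1-|\sigma_1|\ge|\sigma_0|$, so $P(f_1=f_b=0)\le\ell_0\le u_0(1,b)$. Thus Eq.(2) holds for every $T\subseteq\{0,1,b\}$.

*Step 3: all levels together.* Carry out steps 1 and 2 for every $b\in\mathcal D\setminus\{0,1\}$, and make these $f_b$ independent given $(f_0,f_1)$. Fix $c$ and let $r_b=P(f_b=c\mid f_0,f_1)$. Within each cell, Eq.(10) expresses $r_b$ as an average of $1$, $0$ and $\rho_c$. Jensen's inequality and Eq.(12) give

$$E\,r_b^2\le|\sigma_c|+(1-\Delta)\rho_c^2\le\ell_c.$$

If $T$ contains two distinct levels $b,b'\notin\{0,1\}$, the Cauchy–Schwarz inequality gives

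$$P(f_T\equiv c)\le E(r_br_{b'})\le\ell_c\le u_c(T).$$

All of Eq.(2) now holds, and Lemma 1 supplies a model with $\alpha=M_{10}$.

### B.4 Case (b)

Name the two instrument levels $a_0,a_1$ so that $\gamma_{ca_c}=\ell_c$ and $\gamma_{ca_{1-c}}=\ell_c+\Delta$. Write $\nu_c=\theta_{a_c}$.

Suppose that $(B^c,C^c)$, $c=0,1$, are defined on one probability space, with $B^c\sim\nu_c$ and $C^c$ binary with mean $\gamma_{1a_c}$. Suppose also that $B^0=B^1$ implies $C^0=C^1$. These variables define a model: include them in $U$, let $B=B^c$ when $A=a_c$, and let the response at $B^c$ be $C^c$. The responses at other levels may be chosen freely.

*Compatibility.* By Eq.(3) and Lemma 3, we can couple $B^0$ and $B^1$ so that they differ throughout an event of probability $\Delta$. On this event set $C^0=1$ and $C^1=0$. Elsewhere let $C^0=C^1$ be a Bernoulli variable with mean $\rho_1$. This reproduces both risks.

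*Sharpness.* If $\mathcal D=\{0,1\}$, case (c) applies. Otherwise choose $b$ to maximise $\nu_0(b)+\nu_1(b)$ over $\mathcal D\setminus\{0,1\}$.

Join a source to the cells with capacities $\pi$. For each $c$, introduce nodes $(c,0)$, $(c,1)$ and $(c,*)$, joined to the sink with capacities $\nu_c(0)$, $\nu_c(1)$ and $1-\nu_c(0,1,b)$. Join each cell, with infinite capacity, to $(c,*)$ and to those $(c,i)$ for which $f_i\ne c$.

A finite cut that misses the sink arc of some $(c,*)$ contains every source arc, and has capacity at least 1. For any other finite cut, let $S$ and $S'$ be the sets of $i$ for which the sink arcs of $(1,i)$ and $(0,i)$, respectively, are not cut. Its capacity is at least

$$\{1-\nu_1(S\cup b)\}+\{1-\nu_0(S'\cup b)\}+1-\pi\big(E_1(S)\cap E_0(S')\big).$$

Since $e_c(S)\le1-\nu_c(S\cup b)$, Eq.(9) shows that this is at least $\Delta$.

Take a flow of value $\Delta$, and let $\sigma_c$ be the flow from the cells into the nodes $(c,\cdot)$. Then $\sigma_c(E_c(S))\le1-\nu_c(S\cup b)$ for every $S$. By Eq.(11),

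$$P(f_{S\cup b}\equiv c)\le\gamma_{ca}+1-\theta_a(S\cup b)$$

for $a=a_c$. The same holds for $a=a_{1-c}$, because $P(f_b=c)\le\ell_c+\Delta$. Thus Eq.(2) holds for every $T\subseteq\{0,1,b\}$.

Temporarily replace the part of each $\nu_c$ outside $\{0,1,b\}$ by an atomless measure of the same mass. The construction in Lemma 1 gives a model for these modified data, in which $(f_0,f_1)\sim\pi$ and $C$ is a binary function of $(B,U)$. Given $U$, draw an exposure and outcome $(B^c,C^c)$ for each instrument level $a_c$.

Let $O_c=\{B^c\notin\{0,1\}\}$ and $Z=O_0\cap O_1\cap\{C^0\ne C^1\}$. Clearly $P(Z)\le\min_cP(O_c)$. On $Z$ the exposures cannot both equal $b$, so

$$P(Z)\le P(O_0)+P(O_1)-\nu_0(b)-\nu_1(b).$$

By the choice of $b$, Lemma 3 applies with $z=P(Z)$ to the original measures $\nu_c$ restricted to $\mathbb R\setminus\{0,1\}$. Use it to redraw $(B^0,B^1)$ on $Z$ as two distinct values. On $O_c\setminus Z$, redraw $B^c$ from what remains of the restricted measure.

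Now $B^c\sim\nu_c$, and equal exposures have equal outcomes. Moreover $C^c=f_i$ whenever $B^c=i\in\{0,1\}$, so we may retain $f_0,f_1$ as the responses at 0 and 1. This is a model for the original data with $\alpha=M_{10}$. ∎

## C Appendix: Hardness

We prove Theorem 2. Hardness of consistency problems for pairwise probabilities goes back to Pitowsky (1991). Here we need hardness arbitrarily close to independence, for which we use a second-moment argument like that behind the Plotkin bound.

We reduce from the following result of Petrank (1994). For some constant $\delta>0$, it is NP-hard to distinguish 3-colourable graphs from graphs in which every 3-colouring makes at least a fraction $\delta$ of the edges monochromatic.

*Constants.* Put $\rho=\ell_1/(1-\Delta)\in(0,1)$, so that $\gamma_+=\ell_1+\Delta=\Delta+(1-\Delta)\rho$. For $n\ge3$ such that $m=\rho n$ is an integer, let

$$\tau=\frac{m(m-1)}{n(n-1)},\qquad g=\Delta+(1-\Delta)\tau.$$

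As $n\to\infty$, $g$ tends to $\Delta+(1-\Delta)\rho^2$. This limit exceeds $\ell_1$ because Eq.(7) fails, and exceeds $\gamma_+^2$ by strict convexity. Fix $n$ so that $g\ge\max\{\ell_1,\gamma_+^2\}$. Note that

$$\kappa:=\gamma_+-g=(1-\Delta)\frac{m(n-m)}{n(n-1)}\in(0,1/2].$$

*The tables.* Let $G$ be a graph with at least one edge. The exposure levels are $0$, $1$, a set $W$ of $n-3$ further levels, and three levels $x^i$, $i\in\mathbb Z_3$, for each vertex or edge $x$ of $G$.

The *triples* are $\{v^0,v^1,v^2\}$ for each vertex $v$, and $\{v^i,w^i,e^i\}$ for each edge $e=vw$ and each $i$. A *block* is the union of a triple with $W$, and so has $n$ levels.

The instrument levels are as follows, where $b$ and $b'$ range over the exposure levels other than 0 and 1.

| Instrument level | Law of $B$ | Risk |
|---|---|---|
| a single level | $B=0$ | $\ell_1$ |
| one for each $b$ | $B=b$ | $\gamma_+$ |
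| one for each $b$ | $1$ with probability $\Delta$, otherwise $b$ | $\ell_1$ |
| one for each pair $b\ne b'$ sharing a block | uniform on $\{b,b'\}$ | $g$ |

These tables have polynomial size and the prescribed values of $\ell_0,\ell_1$. For them, Eq.(2) is equivalent to

$$P(f_0=1)=\ell_1,\quad P(f_b=1)=\gamma_+,\quad P(f_1=f_b=1)\le\ell_1,\quad P(f_b=f_{b'}=1)\le g, \tag{13}$$

where the last condition is imposed on pairs sharing a block.

Indeed, Eq.(13) clearly follows from Eq.(2). Conversely, at each instrument level it suffices to check subsets $T$ of the support of $B$. The constraints not already listed in Eq.(13) come from the last two rows of the table:

- For $c=0$ and $T$ containing some $b$, they follow from $P(f_b=0)=\ell_0$.
- For $c=0$ and $T=\{1\}$, the bound is $2-\ell_1-\Delta\ge1$.
- For $c=1$ and $T=\{b\}$, they read $\gamma_+\le\ell_1+\Delta$ and $\gamma_+\le g+1/2$.
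- For $c=1$ and $T=\{1\}$, they follow from $P(f_1=1)\le\ell_1+P(f_b=0)=1-\Delta$.

The last inequality also gives $\alpha\le1-\Delta-\ell_1=\ell_0$. The tables are compatible for every $G$: take $f_1=0$ and all other responses independent with the required means, and use $\gamma_+^2\le g$.

*Colourable graphs.* Let $\chi$ be a proper colouring with values in $\mathbb Z_3$. Extend it by giving each edge the colour missing from its endpoints. Draw $f_0$ independently with mean $\ell_1$.

With probability $\Delta$, set $f_1=0$ and all $f_b=1$. Otherwise set $f_1=1$ and draw a uniform $m$-subset $R$ of the disjoint union $W\sqcup\mathbb Z_3$. Put

$$f_b=\mathbf 1\{b\in R\}\ \ (b\in W),\qquad f_{x^i}=\mathbf 1\{\chi(x)+i\in R\}.$$

In each triple the three values $\chi(x)+i$ are distinct. Given $f_1=1$, the ones in each block therefore form a uniform $m$-subset. Hence Eq.(13) holds, and $\alpha=\ell_0$.

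*Recovering a colouring.* Suppose Eq.(13) holds with $\alpha=\ell_0-\varepsilon$. Let $F=\{f_1=1\}$, so that $P(F^c)=\Delta+\varepsilon$. By Eq.(13),

$$\Delta\le P(F^c,f_b=1)\le\Delta+\varepsilon,$$

and hence $P(F^c,f_b=f_{b'}=1)\ge\Delta-\varepsilon$. For $b\ne b'$ in a block, it follows that

$$P(F,f_b=1)\ge(1-\Delta)\rho-\varepsilon,\qquad P(F,f_b=f_{b'}=1)\le(1-\Delta)\tau+\varepsilon. \tag{14}$$

Let $N$ be the number of ones in a block. We have

$$(N-m)^2=N(N-1)-(2m-1)N+m^2.$$

Take expectations on $F$, using Eq.(14) and $P(F)\le1-\Delta$. The terms not involving $\varepsilon$ cancel, leaving

$$P(F,N\ne m)\le E\{(N-m)^2\mathbf 1_F\}\le\varepsilon n(n+2m-2)\le3n^2\varepsilon. \tag{15}$$

Put $t=m-\sum_{b\in W}f_b$ and $H=F\cap\{t\in\{1,2\}\}$. For two levels $b,b'$ in one triple, Eq.(14) gives

$$P(F,f_b=1,f_{b'}=0)\ge\kappa-2\varepsilon.$$

If this event occurs and the corresponding block has $m$ ones, then $H$ occurs. By Eq.(15), $P(H)\ge\kappa-4n^2\varepsilon$.

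On $H$, colour each vertex $v$ by the index $i$ for which $f_{v^i}$ differs from the other two responses in its vertex triple. Use any colour if there is no such index.

An edge $vw$ involves five triples: those of its two endpoints and its own three. If all five corresponding blocks have $m$ ones, each of these triples has exactly $t$ ones. They then have the same minority value, occurring once in each. In particular, $v^i$ and $w^i$ cannot both take that value, so $v$ and $w$ receive different colours.

If $\varepsilon\le\kappa/(8n^2)$, the expected fraction of monochromatic edges given $H$ is therefore at most

$$\frac{15n^2\varepsilon}{\kappa-4n^2\varepsilon}\le\frac{30n^2\varepsilon}{\kappa}. \tag{16}$$

Some colouring does at least as well as this average. Part (ii) follows with $\varepsilon_0=\delta\kappa/(30n^2)$.

For part (i), the values $u_c(S)$ and $u_c(S\cup b)$, for $S\subseteq\{0,1\}$, depend on neither $G$ nor $b$. Hence $M_{10}$ does not depend on $G$, and the colourable case shows that $M_{10}\ge\ell_0$. For the complete graph on four vertices, every 3-colouring makes at least one of the six edges monochromatic. Eq.(16) then gives $\alpha\le\ell_0-\kappa/(180n^2)<M_{10}$. ∎
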